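\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Mp}{\mathbb M_+}
\newcommand{\LL}{\mathbb L}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\Rc}{\mathcal R}
\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathrm W}
\newcommand{\Le}{\mathrm L}
\newcommand{\Id}{\mathrm I}
\newcommand{\id}{\mathrm{id}}
\newcommand{\SO}{\mathrm{SO}(3)}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\eps}{\varepsilon}
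\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\diag}{diag}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1.}}

\begin{document}

\title[Bifurcation with mixed boundary conditions]{Bifurcation and buckling in nonlinear elastostatics with mixed boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In answer to the local part of a problem of Ball (2002), a bifurcation theorem is established for three-dimensional polyconvex elasticity on Lipschitz domains with mixed displacement--traction conditions. The stored energy blows up as the determinant tends to zero. Regularity theory for the linearised equations is replaced by a G\aa rding inequality of the kind used by Campos Cordero \& Koumatos for strong local minimisers. The method also applies to a thin rod with rigidly clamped ends, for which no trivial solution is available: every Euler buckling load gives rise to exact equilibria of the three-dimensional body, including the unstable higher modes.
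\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A slender elastic body buckles when it is compressed. Since Euler, rod and plate theories have explained this as a bifurcation from an unbuckled state. In three-dimensional nonlinear elasticity the corresponding theory is far less complete.

The classical approach uses the implicit function theorem, or degree theory, in spaces of maps with bounded gradients. In this way Healey and Simpson \cite{HS} obtained global continuation when the displacement and traction parts of the boundary do not meet. Bifurcation was studied in \cite{HM} for cylinders and in \cite{SS} for rectangles compressed between frictionless walls, where the edges can be removed by reflection. Mielke \cite{Mielke} and Monneau \cite{Monneau} constructed exact solutions for thin bodies, but not for clamped ones. Where a clamped part of the boundary meets a free part, solutions of the linearised equations have in general unbounded gradients, and these methods break down.

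Ball asked for local and global bifurcation theories that cover mixed boundary conditions \cite[Problem 10]{Ball02}, and for methods that produce equilibria other than minimisers \cite[Problem 9]{Ball02}. His test case is the clamped rod, for which he identified two obstacles to a three-dimensional justification of Euler buckling. One is the lack of regularity just mentioned. The other is that the clamps prevent lateral expansion, so there is no explicit compressed state from which to bifurcate.

Variational methods are insensitive to edges, but they have given only part of the picture. They locate the load at which the second variation ceases to be positive \cite{GT}, and they describe minimisers for thin bodies \cite{MM,LM}. It is also known that three-dimensional equilibria of low energy, if they exist, converge to equilibria of rod or plate theory \cite{DM,MS}. The converse calls for the construction of saddle points. The variational bifurcation theorems of B\"ohme and Marino \cite{Boehme,Marino} require a twice differentiable functional on a Hilbert space, and the min-max theory for $\Gamma$-limits in \cite{JS} relies on the Palais--Smale condition. Neither applies to an elastic energy, which is infinite on a dense set of deformations.

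The aim of this work is to overcome both obstacles. We first prove that a smooth branch of equilibria bifurcates whenever it satisfies a G\aa rding inequality and its second variation degenerates transversally. The domain is only Lipschitz, the clamped set is any closed set of positive area, and the kernel and the Morse index may have any dimension. We then treat the rigidly clamped rod. If the ends are shortened beyond the $n$-th Euler value and the rod is thin, we find three-dimensional equilibria close to the straight state and to each of the first $n$ buckled modes. To our knowledge, these are the first results of either kind in which a clamped and a free boundary meet.

Our equilibria are weak solutions in the sense in which Ball proved that minimisers are weak solutions. We do not prove that they form continuous curves, and the global part of Ball's problem is not addressed.

The main idea comes from the work of Campos Cordero and Koumatos \cite{CK} on strong local minimisers, which extends that of Grabovsky and Mengesha \cite{GM}. They express quasiconvexity in the interior and at the boundary \cite{BM} through a G\aa rding inequality, and use it to show that the non-compact part of a normalised variation cannot lower the energy. We use this mechanism when the second variation is degenerate and indefinite, where it leaves only finitely many directions of descent. We maximise over these directions \emph{and over the load parameter}, and then minimise. The resulting functional is still lower semicontinuous, so the direct method gives an exact critical point. Maximising over concave directions first is the saddle point reduction of Castro and Lazer \cite{CL} and Amann \cite{Amann}. Variations are made by composition in the deformed configuration, as in \cite{Ball02}, which keeps the determinant positive.

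Section \ref{sec:prelim} contains the hypotheses and definitions, and Section \ref{sec:garding} gives two criteria for the G\aa rding inequality. The Bifurcation Theorem is stated and proved in Section \ref{sec:bif}, and the clamped rod is treated in Section \ref{sec:rod}. A lemma on Taylor expansions is proved in Section \ref{sec:app}.

\section{Preliminaries \& Definitions}\label{sec:prelim}

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain, let $\Gamma_D\subset\partial\Omega$ be closed and of positive area, and set $\Gamma_N=\partial\Omega\setminus\Gamma_D$. We write $\Mp$ for the $3\times3$ matrices with positive determinant, use a dot for Euclidean inner products, and abbreviate $q(\phi,\phi)$ to $q(\phi)$ for bilinear forms. Throughout, the stored energy $W\colon\R^{3\times3}\to[0,\infty]$ satisfies:
\begin{itemize}
\item[\textbf{[H0]}] $W$ is smooth on $\Mp$, infinite elsewhere, and $W(F)\to\infty$ as $\det F\to0^+$;
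\item[\textbf{[H1]}] (polyconvexity and coercivity) $W(F)$ is a convex, lower semicontinuous function of $(F,\operatorname{cof}F,\det F)$, and $W(F)\ge c|F|^p-C$ for some $p>3$ and $c>0$;
\item[\textbf{[H2]}] (growth conditions) for all $F\in\Mp$ and $A\in\R^{3\times3}$,
\[
|DW(F)F^T|\le C(1+W(F)),\qquad |D^2W(F)[AF,AF]|\le C|A|^2(1+W(F)).
\]
\end{itemize}
In Proposition \ref{prop:small} and Section \ref{sec:rod} we also assume:
\begin{itemize}
\item[\textbf{[H3]}] $W(RF)=W(FR)=W(F)$ for $R\in\SO$, $W(\Id)=0$, and $W\ge c\dist^2(\cdot,\SO)$.
\end{itemize}
All four conditions hold, for example, for $W(F)=|F|^4+12(\det F)^{-1}-21$.

\begin{remark}
By [H1], the functional $y\mapsto\int_\Omega W(\nabla y)\dx$ is sequentially weakly lower semicontinuous on $\W^{1,p}$ \cite{Ball77}. The first bound in [H2] is that of \cite{Ball02}. Integrating the derivative of $\log(1+W(B(t)F))$ along a path in $\Mp$ from $\Id$ to $B$ gives $1+W(BF)\le C(1+W(F))$. Using [H2] again, we obtain
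\begin{equation}\label{eq:mult}
|\partial_B^{\,j}\,W(BF)|\le C(1+W(F)),\qquad j=0,1,2,
\end{equation}
uniformly for $F\in\Mp$ and $B$ in a compact subset of $\Mp$. This justifies every differentiation under the integral sign below.
\end{remark}

A dead load is a functional $\langle f,\phi\rangle=\int_\Omega f_1\cdot\phi\dx+\int_{\Gamma_N}f_2\cdot\phi\,\mathrm d\mathcal H^2$ with $f_1,f_2$ integrable. Given boundary values $\bar y$, the admissible maps are
\[
\A=\{y\in\W^{1,p}(\Omega,\R^3): y=\bar y\text{ on }\Gamma_D,\ W(\nabla y)\in\Le^1\}.
\]

\begin{definition}[{cf.\ \cite[Theorem 2.4]{Ball02}}]\label{def:eq}
A map $y\in\A$ is an equilibrium if
\[
\int_\Omega DW(\nabla y)\nabla y^T\cdot\nabla\chi(y)\dx=\langle f,\chi\circ y\rangle
\]
for all $\chi\in\mathrm C^1(\R^3,\R^3)$ that vanish on $\bar y(\Gamma_D)$.
\end{definition}

This is the balance law for the Cauchy stress, and it is the notion used in \cite{DM,MS}.

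Let $\D=\mathrm C_c^\infty(\R^3\setminus\Gamma_D,\R^3)$ and let $H$ be its closure in $\W^{1,2}(\Omega,\R^3)$. Every $\phi\in\W^{1,p}$ that vanishes on $\Gamma_D$ belongs to $H$. Indeed, $\phi$ is continuous, so the truncations $(|\phi_i|-\delta)^+\operatorname{sign}\phi_i$ of its components vanish near $\Gamma_D$.

\begin{definition}
A smooth branch is a map $(\lambda,x)\mapsto y_\lambda(x)$, smooth near $\{0\}\times\overline\Omega$ and with $\det\nabla y_\lambda>0$, together with dead loads $f_\lambda$ such that
\begin{equation}\label{eq:branch}
\int_\Omega DW(\nabla y_\lambda)\cdot\nabla\phi\dx=\langle f_\lambda,\phi\rangle
\end{equation}
for all $\phi\in\W^{1,p}$ vanishing on $\Gamma_D$.
\end{definition}

We denote by $(P_\lambda)$ the problem with boundary values $y_\lambda|_{\Gamma_D}$ and load $f_\lambda$, and by $\A_\lambda$ its admissible maps. Its energy and its second variation on $H$ are
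\[
I_\lambda(y)=\int_\Omega W(\nabla y)\dx-\langle f_\lambda,y\rangle,\qquad
B_\lambda(\phi,\psi)=\int_\Omega D^2W(\nabla y_\lambda)[\nabla\phi,\nabla\psi]\dx .
\]

\begin{definition}
The map $y_0$ satisfies the G\aa rding inequality if there are $c_0,C_0,\delta>0$ such that
\begin{equation}\label{eq:G}
I_0(y)-I_0(y_0)\ge c_0\|\nabla y-\nabla y_0\|_2^2-C_0\|y-y_0\|_2^2\tag{G}
\end{equation}
for all $y\in\A_0$ with $\|y-y_0\|_\infty<\delta$.
\end{definition}

Finally, we recall the rigidity estimate \cite[Theorem 3.1]{FJM}. Each bounded Lipschitz domain $O\subset\R^3$ has a constant $\kappa(O)$, invariant under translations and dilations, such that for every $y\in\W^{1,2}(O,\R^3)$ there is $R\in\SO$ with
\begin{equation}\label{eq:FJM}
\int_O|\nabla y-R|^2\dx\le\kappa(O)\int_O\dist^2(\nabla y,\SO)\dx .
\end{equation}

\section{Conditions for the G\aa rding inequality}\label{sec:garding}

Inequality \eqref{eq:G} excludes instabilities of arbitrarily short wavelength, such as surface creases, but it allows buckling. Our first criterion transfers the result of \cite{CK} to $W$ by means of a finite minorant. The geometric terms in it are those of \cite[Section 2]{CK}, and $B$ is the unit ball.

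\begin{proposition}\label{prop:qc}
Let $\Omega$ be locally diffeomorphic to a cone, and let $\Gamma_D$ be the closure of a relatively open set with Lipschitz boundary. Let $V\in\mathrm C^1(\R^{3\times3})$ satisfy
\[
c|F|^p-C\le V(F)\le W(F),\qquad |DV(F)|\le C(1+|F|^{p-1}),
\]
and $V=W$ near $\nabla y_0(\overline\Omega)$. Set $V_0(x,X)=V(\nabla y_0(x)+X)-V(\nabla y_0(x))-DV(\nabla y_0(x))\cdot X$. Suppose that, for some $c'>0$,
\[
\int_{B\cap\mathcal C}V_0(x_0,\nabla\phi)\dx\ge c'\int_{B\cap\mathcal C}\bigl(|\nabla\phi|^2+|\nabla\phi|^p\bigr)\dx
\]
for all $\phi\in\mathrm C^1(\overline B,\R^3)$ vanishing on $\partial B$, both when $x_0\in\overline\Omega$ and $\mathcal C=\R^3$, and when $x_0\in\overline{\Gamma_N}$ and $\mathcal C$ is the cone at $x_0$. Then \eqref{eq:G} holds.
\end{proposition}

\begin{proof}
The integrand $V_0$ and its extremal $0$ satisfy the hypotheses of \cite[Proposition 4.6]{CK}, which gives the following. Let $\phi_k\in\W^{1,p}\setminus\{0\}$ vanish on $\Gamma_D$, and put $a_k^2=\|\nabla\phi_k\|_2^2+\|\nabla\phi_k\|_p^p$. If $\|\phi_k\|_\infty\to0$ and $\|\phi_k\|_2/a_k\to0$, then
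\[
\liminf_{k\to\infty} a_k^{-2}\int_\Omega V_0(x,\nabla\phi_k)\dx\ge c'/2 .
\]
By \eqref{eq:branch}, $I_0(y_0+\phi)-I_0(y_0)\ge\int_\Omega V_0(x,\nabla\phi)\dx$. If \eqref{eq:G} failed, there would therefore be $\phi_k$ with $\|\phi_k\|_\infty<1/k$ and $\int_\Omega V_0(x,\nabla\phi_k)\dx<\frac{c'}4a_k^2-k\|\phi_k\|_2^2$. Since $V_0(x,X)\ge-C|X|^2$, this forces $\|\phi_k\|_2/a_k\to0$, and we reach a contradiction.
\end{proof}

The second criterion holds on all Lipschitz domains. Its threshold depends only on the local geometry, so it does not deteriorate for slender bodies.

\begin{proposition}\label{prop:small}
Assume [H3]. Suppose that $\Omega$ is covered, up to a null set, by finitely many Lipschitz subdomains $O_i$ with $\kappa(O_i)\le\kappa$, no point lying in more than two of them. There is $\eta_0=\eta_0(W,\kappa)>0$ such that \eqref{eq:G} holds whenever $\|\nabla y_0-\Id\|_\infty\le\eta_0$.
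\end{proposition}

\begin{proof}
If $|F-\Id|\le\eta_0\le1/4$, then for all $X$
\begin{equation}\label{eq:pt}
W(F+X)-W(F)-DW(F)\cdot X\ge c\dist^2(\Id+X,\SO)-C\eta_0|X|^2,
\end{equation}
with $c,C$ depending only on $W$. For $|X|\le1/2$, Taylor's formula shows that the left-hand side differs from $W(\Id+X)$ by at most $C\eta_0|X|^2$. For $|X|>1/2$, use [H3] and $W(F)+|DW(F)|\le C\eta_0$.

Let $\phi=y-y_0$, let $d_i$ be the norm of $\dist(\Id+\nabla\phi,\SO)$ in $\Le^2(O_i)$, and let $R_i$ be the rotation given by \eqref{eq:FJM} for $\id+\phi$. Choose $\theta_i\in\mathrm C_c^\infty(O_i,[0,1])$ with $\int\theta_i\ge|O_i|/2$. From
\[
(R_i-\Id)\int\theta_i\dx=\int\theta_i(R_i-\Id-\nabla\phi)\dx-\int\phi\otimes\nabla\theta_i\dx
\]
we get $|O_i|^{1/2}|R_i-\Id|\le2\sqrt\kappa\,d_i+C_i\|\phi\|_2$, and hence $\|\nabla\phi\|_{\Le^2(O_i)}\le3\sqrt\kappa\,d_i+C_i\|\phi\|_2$. Summing the squares,
\[
\|\nabla\phi\|_2^2\le36\kappa\int_\Omega\dist^2(\Id+\nabla\phi,\SO)\dx+C_\Omega\|\phi\|_2^2 .
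\]
Together with \eqref{eq:branch} and \eqref{eq:pt}, this gives \eqref{eq:G} as soon as $36\kappa C\eta_0<c$.
\end{proof}

\section{Sufficient conditions for bifurcation}\label{sec:bif}

We can now state the first main result.

\begin{theorem}[Bifurcation Theorem]\label{thm:bif}
Let $W$ satisfy [H0]--[H2], and assume that:
\begin{itemize}
\item[$(I)$] $(y_\lambda,f_\lambda)$ is a smooth branch;
\item[$(II)$] $y_0$ satisfies the G\aa rding inequality \eqref{eq:G};
\item[$(III)$] the kernel of $B_0$ in $H$ is non-trivial, and $\dot B=\partial_\lambda B_\lambda|_{\lambda=0}$ is definite on it.
\end{itemize}
Let $\Sigma=\{\phi\in\ker B_0:|\dot B(\phi)|=1\}$. Then, for every small $\eps>0$, there are $\lambda_\eps$ and an equilibrium $y^\eps\ne y_{\lambda_\eps}$ of $(P_{\lambda_\eps})$ such that, as $\eps\to0$,
\[
\lambda_\eps\to0,\qquad y^\eps\to y_0\ \text{ in }\W^{1,p},\qquad \dist_H\Bigl(\frac{y^\eps-y_{\lambda_\eps}}\eps,\Sigma\Bigr)\to0 .
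\]
If $\ker B_0$ is one-dimensional, each of the two points of $\Sigma$ is the limit of $(y^\eps-y_{\lambda_\eps})/\eps$ for such a family.
\end{theorem}

We first blow up the energy around the branch. Fix $r>0$ such that $y_\lambda$ is smooth, with positive Jacobian, for $|\lambda|\le r$ on the closed $2r$-neighbourhood of $\Omega$. For $a\in\D$, for small $\eps$, and for $\phi\in\W^{1,p}$ with $\phi=0$ on $\Gamma_D$ and $\|\eps\phi\|_\infty\le r$, set
\begin{align*}
E_\eps(\lambda,a,\phi)&=\eps^{-2}\bigl[I_\lambda\bigl(y_\lambda\circ(\id+\eps a)\circ(\id+\eps\phi)\bigr)-I_\lambda(y_\lambda)\bigr],\\
\U_\eps(\phi)&=\|\phi\|_2^2+\|\nabla\phi\|_2^2+\eps^{-2}\int_{\{|\eps\nabla\phi|>1/2\}}W(\Id+\eps\nabla\phi)\dx .
\end{align*}
By \eqref{eq:mult}, either both quantities are finite or neither is. Weak convergence in $\W^{1,p}$ implies uniform convergence, so it is preserved by composition with smooth maps. Hence $E_\eps(\lambda,a,\cdot)$ is sequentially weakly lower semicontinuous. We also note that
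\begin{gather}
E_\eps(\lambda,a,\phi)=E_\eps\bigl(\lambda,0,\phi+a\circ(\id+\eps\phi)\bigr),\label{eq:comp}\\
\|\eps\phi\|_{\W^{1,p}}^p\le C\eps^2\,\U_\eps(\phi),\label{eq:Wp}
\end{gather}
the latter by [H1] and Poincar\'e's inequality. In these variables the second variation becomes
\[
Q_\lambda(\phi,\psi)=B_\lambda\bigl((\nabla y_\lambda)\phi,(\nabla y_\lambda)\psi\bigr).
\]
The proof of the following lemma is given in Section \ref{sec:app}.

\begin{lemma}\label{lem:tech}
Let $Z\subset\D$ be a finite-dimensional space with a Euclidean norm. There are $\eps_Z,C>0$ such that the following holds for $\eps\le\eps_Z$, $|\lambda|\le r$, $a\in Z$ with $|a|\le1$, and $\phi$ as above with $\U=\U_\eps(\phi)<\infty$. The function $E_\eps$ is of class $\mathrm C^2$ in $(\lambda,a)$, and
\begin{itemize}
\item[(a)] $E_\eps(0,0,\phi)\ge C^{-1}\U-C\|\phi\|_{\W^{1,2}}^2$ and $|E_\eps(\lambda,0,\phi)-E_\eps(0,0,\phi)|\le C|\lambda|\,\U$;
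\item[(b)] $|E_\eps(\lambda,a,\phi)-E_\eps(\lambda,0,\phi)-Q_\lambda(\phi,a)-\frac12Q_\lambda(a)|\le C\eps(1+\U)$;
\item[(c)] $\bigl|\partial_a^2E_\eps-Q_\lambda|_{Z\times Z}\bigr|\le C\eps(1+\U)$ and $|\partial_\lambda\partial_aE_\eps|+|\partial^2_\lambda E_\eps|\le C(1+\U)$.
\end{itemize}
\end{lemma}

Since $Z$ and its norm are arbitrary, (b) applies to any fixed $a\in\D$. For $\psi\in\D$ we have $E_\eps(\lambda,0,\psi)=E_\eps(\lambda,\psi,0)$ by \eqref{eq:comp}. Using (b) twice, we find
\begin{equation}\label{eq:smooth}
E_\eps(\lambda,a,\psi)\to\tfrac12Q_\lambda(\psi+a)\quad\text{uniformly for }|\lambda|\le r,\ a\in Z,\ |a|\le1 .
\end{equation}

The next proposition is where the idea of \cite{CK} enters. We split a variation into a smooth part and a remainder, and apply \eqref{eq:G} to the remainder.

\begin{proposition}\label{prop:liminf}
Under $(I)$ and $(II)$, there are $c_1,C_1>0$ and $r_1\in(0,r]$ such that
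\begin{equation}\label{eq:G2}
E_\eps(\lambda,0,\phi)\ge c_1\U_\eps(\phi)-C_1\|\phi\|_2^2\qquad\text{whenever }\ \eps,\ |\lambda|,\ \|\eps\phi\|_\infty\le r_1 .
\end{equation}
Moreover, let $\eps_k\to0$, let $\U_{\eps_k}(\phi_k)$ be bounded and let $\phi_k\rightharpoonup\phi$ in $H$. Then, for $|\lambda|\le r_1$ and $a\in\D$,
\begin{equation}\label{eq:liminf}
E_{\eps_k}(\lambda,a,\phi_k)\ge\tfrac12Q_\lambda(\phi+a)+c_1\|\nabla\phi_k-\nabla\phi\|_2^2-o(1).
\end{equation}
\end{proposition}

\begin{proof}
Let $z=\id+\eps\phi$ and $y=y_0\circ z$. Then $|y-y_0|\le C\eps|\phi|$ and $\nabla y-\nabla y_0=\eps\nabla y_0(z)\nabla\phi+O(\eps|\phi|)$. So \eqref{eq:G} gives $E_\eps(0,0,\phi)\ge c\|\nabla\phi\|_2^2-C\|\phi\|_2^2$ if $\|\eps\phi\|_\infty$ is small. A convex combination of this and the first inequality in Lemma \ref{lem:tech}(a) gives $E_\eps(0,0,\phi)\ge2c_1\U_\eps(\phi)-C_1\|\phi\|_2^2$. The second inequality in (a) then yields \eqref{eq:G2}.

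Now fix $\psi\in\D$. By Lemma \ref{lem:tech}(b),
\[
E_{\eps_k}(\lambda,a,\phi_k)-E_{\eps_k}(\lambda,-\psi,\phi_k)\to\tfrac12Q_\lambda(\phi+a)-\tfrac12Q_\lambda(\phi-\psi).
\]
By \eqref{eq:Wp}, $\id+\eps_k\phi_k\to\id$ in $\W^{1,p}$, so $\psi\circ(\id+\eps_k\phi_k)\to\psi$ in $H$. Thus \eqref{eq:comp}, \eqref{eq:G2} and the weak convergence of $\phi_k$ give
\begin{align*}
E_{\eps_k}(\lambda,-\psi,\phi_k)&\ge c_1\|\nabla\phi_k-\nabla\psi\|_2^2-C_1\|\phi-\psi\|_2^2-o(1)\\
&\ge c_1\|\nabla\phi_k-\nabla\phi\|_2^2-C_1\|\phi-\psi\|_2^2-o(1).
\end{align*}
Letting $\psi\to\phi$ in $H$ proves \eqref{eq:liminf}.
\end{proof}

Two elementary facts will be used both here and in Section \ref{sec:rod}. The second is a case of Danskin's theorem \cite{Danskin}.

\begin{lemma}\label{lem:proj}
Let $q$ be a symmetric bilinear form of finite index, let $Z$ be a subspace of maximal dimension on which $q$ is negative definite, and let $P$ be the $q$-orthogonal projection onto $Z$. Then $\ker q\subset\ker P$. If $P\phi=0$, then $q(\phi)\ge0$, with equality only if $\phi\in\ker q$.
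\end{lemma}

\begin{proof}
The inclusion is clear. If $P\phi=0$ and $q(\phi)<0$, then $q$ is negative definite on $Z\oplus\R\phi$, which is impossible. If $P\phi=0$ and $q(\phi)=0$, then $q(\phi,\cdot)$ vanishes on $Z$, and on $\ker P$ by the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{lem:danskin}
Let $T$ be a compact metric space, and let $f$ and $\partial_sf$ be continuous on $T\times(-s_0,s_0)$. Suppose that $f(\cdot,0)$ has a unique maximiser $t_0$, and that $s\mapsto\max_Tf(\cdot,s)$ has a minimum at $s=0$. Then $\partial_sf(t_0,0)=0$.
\end{lemma}

\begin{proof}
Let $t_s$ maximise $f(\cdot,s)$. By uniqueness, $t_s\to t_0$ as $s\to0$. Since $f(t_s,s)\ge f(t_0,0)\ge f(t_s,0)$, we have $s\,\partial_sf(t_s,s')\ge0$ for some $s'$ between $0$ and $s$. Now let $s\to0$ from both sides.
\end{proof}

\subsection{Proof of the Bifurcation Theorem}

Replacing $\lambda$ by $-\lambda$ if necessary, we assume that $\dot B$ is negative definite on $\ker B_0$.

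\step{Step 1} We define the reduced functional. By \eqref{eq:smooth}, \eqref{eq:G2} and density,
\[
\tfrac12Q_0(\phi)\ge c_1\|\nabla\phi\|_2^2-C_1\|\phi\|_2^2\quad\text{for all }\phi\in H.
\]
Hence $Q_0$ has finite index and a finite-dimensional kernel. Multiplication by $\nabla y_0$ is an isomorphism of $H$ that maps $\ker Q_0$ onto $\ker B_0$. On $\ker Q_0$, the form $\dot Q=\partial_\lambda Q_\lambda|_{\lambda=0}$ satisfies $\dot Q(\phi)=\dot B((\nabla y_0)\phi)$. So $\Sigma$ corresponds to the compact set
\[
\Sigma'=\{\phi\in\ker Q_0:\dot Q(\phi)=-1\}.
\]
Since $\D$ is dense in $H$, we can choose $Z$ and $P$ as in Lemma \ref{lem:proj} for $q=Q_0$, with $Z\subset\D$. Decreasing $r_1$, we have $Q_\lambda(a)\le-2\gamma|a|^2$ for $a\in Z$, $|\lambda|\le r_1$ and some $\gamma>0$. Let $M=1+\max_{\Sigma'}\|\phi\|_2$ and
\begin{align*}
T&=[-r_1,r_1]\times\{a\in Z:|a|\le1\},\\
\K_\eps&=\{\phi\in\W^{1,p}:\ \phi|_{\Gamma_D}=0,\ \|\eps\phi\|_\infty\le r_1,\ \|\phi\|_2\le M,\ E_\eps(0,0,\phi)\le1\}.
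\end{align*}
By \eqref{eq:G2}, $\U_\eps$ is bounded on $\K_\eps$, independently of $\eps$. In particular, $\K_\eps$ is weakly sequentially compact in $\W^{1,p}$.

Put $g(\lambda)=\frac12\lambda-K\lambda^2$. Let $\eps$ be small and $\phi\in\K_\eps$. By Lemma \ref{lem:tech}(c), the second derivative of $E_\eps(\cdot,\cdot,\phi)+g$ on $T$ in the direction $(\mu,b)$ is at most
\begin{equation}\label{eq:concave}
-\gamma|b|^2+C(|\mu||b|+\mu^2)-2K\mu^2\le-\tfrac\gamma2(|b|^2+\mu^2),
\end{equation}
provided that $K$ is large. We fix such a $K\ge1+C_1M^2$ and define
\[
\Rc_\eps(\phi)=\max_{(\lambda,a)\in T}\bigl[E_\eps(\lambda,a,\phi)+g(\lambda)\bigr]+K|P\phi|^2 .
\]
As a supremum of sequentially weakly lower semicontinuous functionals, $\Rc_\eps$ has the same property.

\step{Step 2} We show that $\Rc_\eps$ has a minimiser $\phi_\eps$ in $\K_\eps$, and that
\begin{equation}\label{eq:upper}
\limsup_{\eps\to0}\Rc_\eps(\phi_\eps)\le0 .
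\end{equation}
Fix $\phi_*\in\Sigma'$ and let $\psi\in\D$ be close to $\phi_*$ in $H$. By \eqref{eq:smooth}, $\psi\in\K_\eps$ for small $\eps$. So a minimiser exists, and
\[
\limsup_{\eps\to0}\Rc_\eps(\phi_\eps)\le\max_T\bigl[\tfrac12Q_\lambda(\psi+a)+g(\lambda)\bigr]+K|P\psi|^2 .
\]
The bracket is concave on $T$, being a limit of concave functions. Both facts persist as $\psi\to\phi_*$. For $\psi=\phi_*$ the bracket vanishes at $(0,0)$ together with its gradient, so its maximum is $0$. As $P\phi_*=0$, \eqref{eq:upper} follows.

\step{Step 3} By \eqref{eq:concave}, the maximum in $\Rc_\eps(\phi_\eps)$ is attained at a unique point $(\lambda_\eps,a_\eps)$.

\step{Claim} \emph{As $\eps\to0$, we have $\dist_H(\phi_\eps,\Sigma')\to0$, $E_\eps(0,0,\phi_\eps)\to0$ and $(\lambda_\eps,a_\eps)\to0$.}

\step{Proof of the Claim} It suffices to argue along a subsequence with $\phi_\eps\rightharpoonup\phi$ in $H$. Since $\Rc_\eps(\phi_\eps)\ge-C_1M^2+K|P\phi_\eps|^2$, we have $|P\phi|\le1$. Using \eqref{eq:liminf} at the point $(0,-P\phi)\in T$, we obtain from \eqref{eq:upper} that
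\[
\tfrac12Q_0(\phi-P\phi)+K|P\phi|^2+c_1\limsup_{\eps\to0}\|\nabla\phi_\eps-\nabla\phi\|_2^2\le0 .
\]
By Lemma \ref{lem:proj}, all three terms vanish. Thus $\phi\in\ker Q_0$ and $\phi_\eps\to\phi$ strongly. Using \eqref{eq:liminf} at $(\lambda,0)$ gives $\frac12Q_\lambda(\phi)+g(\lambda)\le0$ for $|\lambda|\le r_1$, with equality at $\lambda=0$. Differentiating, we find $\dot Q(\phi)=-1$, so $\phi\in\Sigma'$. Finally, \eqref{eq:liminf} at $(0,0)$ and the uniform concavity \eqref{eq:concave} give
\[
-o(1)\le E_\eps(0,0,\phi_\eps)\le\Rc_\eps(\phi_\eps)-\tfrac\gamma4\bigl(\lambda_\eps^2+|a_\eps|^2\bigr).
\]
With \eqref{eq:upper}, this proves the Claim.

\step{Step 4} We derive the equilibrium equation. Set
\[
z=\id+\eps\phi_\eps,\qquad\Psi=y_{\lambda_\eps}\circ(\id+\eps a_\eps),\qquad y^\eps=\Psi\circ z\in\A_{\lambda_\eps}.
\]
For small $\eps$, the Claim and \eqref{eq:Wp} show that $(\lambda_\eps,a_\eps)$ is interior to $T$, and that $\phi_\eps$ satisfies the three inequalities defining $\K_\eps$ strictly. Let $\chi\in\mathrm C^1_c(\R^3,\R^3)$ vanish on $\Gamma_D$. Replacing $\phi_\eps$ by $\phi_\eps+s\chi\circ z$ replaces $z$ by $(\id+s\eps\chi)\circ z$. By \eqref{eq:mult}, the energy is then $\mathrm C^1$ in $(\lambda,a,s)$, and the variation stays in $\K_\eps$ for small $|s|$. Lemma \ref{lem:danskin} gives
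\begin{equation}\label{eq:EL}
\Lambda(\chi)+2K\,P\phi_\eps\cdot P(\chi\circ z)=0,
\end{equation}
where
\[
\Lambda(\chi)=\frac1\eps\,\frac{\mathrm d}{\mathrm ds}\Big|_{s=0}I_{\lambda_\eps}\bigl(y^\eps+s\,((\nabla\Psi)\chi)\circ z\bigr).
\]
For $b\in Z$, let $\chi_b=(\Id+\eps\nabla a_\eps)^{-1}b$. Then $\Lambda(\chi_b)=\partial_aE_\eps(\lambda_\eps,a_\eps,\phi_\eps)[b]=0$. The linear map $b\mapsto P(\chi_b\circ z)$ tends to the identity of $Z$, so it is onto for small $\eps$. Hence \eqref{eq:EL} forces $P\phi_\eps=0$, and so $\Lambda=0$. Given a test field $\tilde\chi$ as in Definition \ref{def:eq}, we take $\chi=(\nabla\Psi)^{-1}\tilde\chi\circ\Psi$ near $z(\overline\Omega)$. This shows that $y^\eps$ is an equilibrium of $(P_{\lambda_\eps})$.

\step{Step 5} We have $y^\eps=y_{\lambda_\eps}\circ(\id+\eps\tilde\phi_\eps)$ with $\tilde\phi_\eps=\phi_\eps+a_\eps\circ z$. Here $\tilde\phi_\eps-\phi_\eps\to0$ in $H$ and $\eps\tilde\phi_\eps\to0$ in $\W^{1,p}$. By the chain rule, $y^\eps\to y_0$ in $\W^{1,p}$ and
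\[
\eps^{-1}(y^\eps-y_{\lambda_\eps})-(\nabla y_0)\phi_\eps\to0\quad\text{in }H .
\]
The Claim now gives the stated asymptotics, and in particular $y^\eps\ne y_{\lambda_\eps}$.

If $\Sigma'=\{\pm\phi_*\}$, we add the condition $\int_\Omega\phi\cdot\phi_*\dx\ge0$ to the definition of $\K_\eps$. Steps 2 and 3 then give $\phi_\eps\to\phi_*$, so the new inequality is strict for small $\eps$ and Step 4 is unchanged. The same applies to $-\phi_*$. \qed

\section{The case of a clamped rod}\label{sec:rod}

In this section $W$ satisfies [H0]--[H3]. Let $\omega\subset\R^2$ be a bounded Lipschitz domain with area $1$ and centroid $0$. We write $x=(x_1,x_\perp)$ and $J=\int_\omega x_\perp\otimes x_\perp\dx_\perp$. The rod $\Omega_h=(0,L)\times h\omega$ carries no loads, and its ends are rigidly clamped and brought closer by $h^2\ell$, where $\ell\in\R$ is fixed.

We rescale to $\Omega=(0,L)\times\omega$ and write $\nabla_h=(\partial_1,h^{-1}\nabla_\perp)$. The admissible class $\A_h$ consists of the maps $y\in\W^{1,p}(\Omega,\R^3)$ of finite energy with
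\[
y(0,x_\perp)=(0,hx_\perp),\qquad y(L,x_\perp)=(L-h^2\ell,hx_\perp).
\]
Equilibria are defined by Definition \ref{def:eq} on $\Omega_h$. The scaled energy and the scaled deflection are
\[
E_h(y)=h^{-4}\int_\Omega W(\nabla_hy)\dx,\qquad v[y](x_1)=h^{-1}\int_\omega y_\perp(x_1,x_\perp)\dx_\perp .
\]

By [H3], the tensor $\LL=D^2W(\Id)$ is isotropic and positive definite on symmetric matrices. Young's modulus $Y>0$ and Poisson's ratio $\nu$ are defined by
\[
\LL\Delta=Ye_1\otimes e_1,\qquad\Delta=\diag(1,-\nu,-\nu).
\]
The classical energy of an extensible rod is
\[
\F(v)=\frac Y2\Bigl[\int_0^LJv''\cdot v''+\frac{(m(v)-\ell)^2}L\Bigr],\qquad m(v)=\frac12\int_0^L|v'|^2,
\]
for $v\in\W^{2,2}_0((0,L),\R^2)$. Its critical points solve $Jv''''+\sigma v''=0$ with $\sigma=(\ell-m(v))/L$. The form $q_\sigma(v)=\int_0^L(Jv''\cdot v''-\sigma|v'|^2)$ has a non-trivial kernel exactly at the Euler values $0<\sigma_1<\sigma_2<\cdots$. Thus the critical set of $\F$ is the union of the sets
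\begin{equation}\label{eq:M}
\M_\sigma=\{v\in\ker q_\sigma:m(v)=\ell-L\sigma\},\qquad\sigma\in\{\ell/L\}\cup\{\sigma_j:\sigma_j<\ell/L\}.
\end{equation}
Here $\M_{\ell/L}=\{0\}$ is the straight state, and $\M_{\sigma_j}$ is the $j$-th buckled mode. On $\M_\sigma$ the energy equals $\F_\sigma=\frac Y2(2\sigma\ell-L\sigma^2)$, and expanding the square shows that, for all $v$,
\begin{equation}\label{eq:square}
\F(v)=\F_\sigma+\frac Y2\Bigl[q_\sigma(v)+\frac{(m(v)-\ell+L\sigma)^2}L\Bigr].
\end{equation}

\begin{theorem}[Buckling Theorem]\label{thm:rod}
Let $W$ satisfy [H0]--[H3].
\begin{itemize}
\item[(1)] For each $\sigma$ in \eqref{eq:M} and all small $h$, there is an equilibrium $\hat y^h\in\A_h$ such that
\[
\dist_{\W^{1,2}}(v[\hat y^h],\M_\sigma)\to0,\qquad E_h(\hat y^h)\to\F_\sigma\qquad\text{as }h\to0.
\]
If $\M_\sigma$ consists of two points, each is the limit of $v[\hat y^h]$ for such a family. If $\sigma>\sigma_1$, then $\hat y^h$ is not a $\W^{1,p}$-local minimiser.
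\item[(2)] Conversely, if $y^h\in\A_h$ are equilibria with $E_h(y^h)$ bounded as $h\to0$, then a subsequence of $v[y^h]$ converges in $\W^{1,2}$ to a point of one of the sets \eqref{eq:M}.
\end{itemize}
\end{theorem}

For example, if $\ell>L\sigma_n$ and $\sigma_1,\dots,\sigma_n$ are simple, a thin rod has at least $2n+1$ equilibria. The new assertion is (1). Part (2) is a variant, for our boundary conditions, of the theorem of Davoli and Mora \cite{DM}.

Rigidity now takes the place of \eqref{eq:G}. The first lemma follows the arguments of \cite{FJM,MM,MS}, and we prove it in the form that we need. Call a pair $(v,S)$ \emph{compatible} if $v\in\W^{2,2}_0$, $S\in\Le^2(\Omega)$ is a symmetric matrix field, and
\[
S_{11}=s(x_1)-x_\perp\cdot v''(x_1)\quad\text{for some $s$ with}\quad\int_0^Ls=m(v)-\ell .
\]
We have $\LL S\cdot S=YS_{11}^2+\LL(S-S_{11}\Delta)\cdot(S-S_{11}\Delta)$. By Jensen's inequality for $s$, compatible pairs therefore satisfy
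\begin{equation}\label{eq:relax}
\frac12\int_\Omega\LL S\cdot S\dx\ge\F(v),
\end{equation}
with equality if and only if $S=S_v:=\bigl((m(v)-\ell)/L-x_\perp\cdot v''\bigr)\Delta$.

\begin{lemma}\label{lem:comp}
Let $y^h\in\A_h$ with $E_h(y^h)\le M$ and $h\le1$. Then $\|v[y^h]\|_{\W^{1,2}}\le C_M$ and $\|y^h_\perp\|_\infty\le C_Mh$. Along a subsequence $h\to0$, there is a compatible pair $(v,S)$ such that
\begin{itemize}
\item[(a)] $v[y^h]\to v$ in $\W^{1,2}$, while $\nabla_hy^h\to\Id$ and $(y_1^h,y^h_\perp/h)\to(x_1,x_\perp+v)$ in $\Le^2$;
\item[(b)] $\liminf E_h(y^h)\ge\frac12\int_\Omega\LL S\cdot S\dx$;
\item[(c)] $\tau_h:=h^{-2}DW(\nabla_hy^h)(\nabla_hy^h)^T\rightharpoonup\LL S$ in $\Le^1$.
\end{itemize}
\end{lemma}

\begin{proof}
Extend $y=y^h$ continuously to $\R\times\omega$ so that $\nabla_hy=\Id$ outside $\Omega$. Let $M_h(t)$ be the mean of $\nabla_hy$ over $(t-\frac h2,t+\frac h2)\times\omega$. The pieces $(t-h,t+h)\times h\omega$ are all similar. Applying \eqref{eq:FJM} to them and summing over $t\in h\mathbb Z$, we get
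\begin{equation}\label{eq:rig}
\|\nabla_hy-M_h\|_2+h\|M_h'\|_2\le C\|\dist(\nabla_hy,\SO)\|_2 .
\end{equation}
The right-hand side is at most $C_Mh^2$, and $M_h=\Id$ outside $(-h,L+h)$. Hence $X_h=(\nabla_hy-\Id)/h$ is bounded in $\Le^2$, and a subsequence converges in $\Le^2$ to some $A\in\W^{1,2}_0((0,L),\R^{3\times3})$. In particular, $v[y]$ is bounded in $\W^{1,2}$. By [H1], the mean of $|\nabla_hy|^p$ over each piece is bounded, so by Morrey's inequality the oscillation of $y$ there is at most $C_Mh$. This gives the bound on $y_\perp$.

Write the polar decomposition as $\nabla_hy=R_h(\Id+h^2S_h)$. Then $h^2|S_h|=\dist(\nabla_hy,\SO)$, so we may assume that $S_h\rightharpoonup S$ in $\Le^2$. Computing $(\nabla_hy)^T\nabla_hy$ in two ways,
\[
h^{-1}\sym X_h=S_h+\tfrac12h^2S_h^2-\tfrac12X_h^TX_h\rightharpoonup S-\tfrac12A^TA\quad\text{in }\Le^1 .
\]
In particular, $A$ is skew. If $y=(x_1+h^2u_h,\,hx_\perp+hw_h)$, then
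\[
X_h=\begin{pmatrix}h\,\partial_1u_h&\nabla_\perp u_h\\ \partial_1w_h&h^{-1}\nabla_\perp w_h\end{pmatrix}.
\]
Since $w_h$ vanishes at both ends, $w_h\to v(x_1)$ in $\W^{1,2}(\Omega)$, where $v'=(A_{21},A_{31})$ and $v\in\W_0^{2,2}$. This proves (a). Moreover $\nabla_\perp u_h\to-v'$ and $\partial_1u_h\rightharpoonup S_{11}-\frac12|v'|^2$. Cross-differentiation gives $\nabla_\perp S_{11}=-v''$. As $\int_\Omega\partial_1u_h\dx=-\ell$, the pair $(v,S)$ is compatible.

On the set $\{|S_h|\le1/h\}$ we have $h^{-4}W(\nabla_hy)\ge\frac12\LL S_h\cdot S_h-Ch|S_h|^2$. The product of $S_h$ with the indicator of this set still converges weakly to $S$, and (b) follows. Finally, for $F=RV\in\Mp$ in polar form,
\[
|DW(F)F^T-R\,\LL(V-\Id)R^T|\le CW(F).
\]
This follows from Taylor's formula and [H3] if $|V-\Id|\le1/2$, and from [H2] and [H3] otherwise. Since $R_h\to\Id$ in $\Le^2$, we deduce that $\tau_h-\LL S_h\to0$ in $\Le^1$, which gives (c).
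\end{proof}

Next we construct maps that bend an already deformed rod. Let $Z\subset\mathrm C_c^\infty((0,L),\R^2)$ and $N\subset\mathrm C^\infty([0,L],\R^2)$ be finite-dimensional spaces with
\begin{equation}\label{eq:orth}
\int_0^Lk'\cdot a'=0\qquad\text{for all }a\in Z,\ k\in N .
\end{equation}
For $c,\zeta\in\R^2$, let $\beta(c,\zeta)=\nu[(c\cdot\zeta)\zeta-\frac12|\zeta|^2c]$, so that $\sym\nabla_\zeta\beta$ is $\nu\,c\cdot\zeta$ times the identity. For $t\in\R$ and $\eta\in\R^2$, define
\[
\Phi_{a,k}(t,h\eta)=\Bigl(t+h^2\!\int_0^tk\cdot a''-h^2\eta\cdot a'(t),\ \ h\eta+ha(t)+h^3\beta\bigl(a''(t),\eta-k(t)\bigr)\Bigr).
\]
Here $a$ is the added deflection, and $k$ is a guess for the present one. We have $\Phi_{0,k}=\id$. By \eqref{eq:orth}, $\Phi_{a,k}$ is the identity near both clamps when $h$ is small. We also set $A_a=(0,a')\otimes e_1-e_1\otimes(0,a')$.

\begin{lemma}\label{lem:exp}
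Let $y^h$ and $(v,S)$ be as in Lemma \ref{lem:comp}, let $k_h\to k$ in $N$, and put
\[
e_a=-\bigl((x_\perp+v-k)\cdot a''\bigr)\Delta+\tfrac12A_a^TA_a .
\]
Then $(v+a,S+e_a)$ is compatible, and
\begin{equation}\label{eq:exp}
E_h(\Phi_{a,k_h}\circ y^h)-E_h(y^h)\to\int_\Omega\bigl(\LL S\cdot e_a+\tfrac12\LL e_a\cdot e_a\bigr)\dx
\end{equation}
in $\mathrm C^2$ as functions of $a$, on bounded subsets of $Z$.
\end{lemma}

\begin{proof}
We have $(e_a)_{11}=-x_\perp\cdot a''+(k-v)\cdot a''+\frac12|a'|^2$. By \eqref{eq:orth}, the last two terms integrate to $m(v+a)-m(v)$. This proves compatibility.

For bounded $\eta$, direct differentiation gives
\[
\nabla\Phi_{a,k}=\Id+hA_a+h^2C_a+O(h^3),\qquad\sym C_a=-\bigl((\eta-k)\cdot a''\bigr)\Delta,
\]
where every term except $\Id$ is linear in $a$. Since $A_a$ is skew, we can write
\[
(\nabla\Phi_{a,k_h}^T\nabla\Phi_{a,k_h})^{1/2}\circ y^h=\Id+h^2e_a^h .
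\]
By Lemma \ref{lem:comp}, $e_a^h$ and its first two derivatives in $a$ are uniformly bounded. They converge in measure to those of $e_a$, uniformly for bounded $a$.

For $F\in\Mp$ and $|X|\le1/2$, let
\[
\rho_F(X)=W((\Id+X)F)-W(F)-DW(F)F^T\cdot X-\tfrac12\LL X\cdot X .
\]
Then $|D^2\rho_F(X)|\le C(|X|+|F-\Id|+W(F))$. This follows from smoothness if $|F-\Id|\le1/2$, and from \eqref{eq:mult} otherwise. Also $\rho_F(0)=0$ and $D\rho_F(0)=0$. Hence, with $F=\nabla_hy^h$, the function $h^{-4}\rho_F(h^2e^h_a)$ and its first two derivatives in $a$ are bounded by $C(h^2+|F-\Id|+W(F))$, which tends to $0$ in $\Le^1$. By frame indifference, the left-hand side of \eqref{eq:exp} therefore equals
\[
\int_\Omega\bigl(\tau_h\cdot e_a^h+\tfrac12\LL e_a^h\cdot e_a^h\bigr)\dx+o(1)\quad\text{in }\mathrm C^2 .
\]
The sequence $\tau_h$ converges weakly in $\Le^1$ and so is equiintegrable, and \eqref{eq:exp} follows.
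\end{proof}

\subsection{Proof of the Buckling Theorem}\leavevmode

\step{Step 1} We define the reduced functional. Let $N=\ker q_\sigma$, and let $\Pi$ be the $\Le^2$-orthogonal projection onto $N$. The eigenfunctions with $\sigma_j<\sigma$ span a maximal negative subspace for $q_\sigma$, and they satisfy \eqref{eq:orth}. Test functions are dense in the subspace of $\W^{2,2}_0$ defined by these finitely many conditions. So we can choose $Z\subset\mathrm C_c^\infty$ satisfying \eqref{eq:orth}, with $Z$ and $P$ as in Lemma \ref{lem:proj} for $q=q_\sigma$. By integration by parts, $P$ extends continuously to $\Le^2$.

Suppose that $v\in\M_\sigma$, $k=v$ and $S=S_v$. Then $e_a$ does not depend on $v$. Also $\LL S=-Y(\sigma+x_\perp\cdot v'')e_1\otimes e_1$ and $\int Jv''\cdot a''=\sigma\int v'\cdot a'=0$. In this case the limit in \eqref{eq:exp} is the polynomial
\[
f_*(a)=-\frac{Y\sigma}2\int_0^L|a'|^2+\frac12\int_\Omega\LL e_a\cdot e_a\dx=\frac Y2q_\sigma(a)+O(|a|^3).
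\]
Choose a Euclidean norm on $Z$ such that $D^2f_*$ is negative definite on the closed unit ball. The maximum of $f_*$ on that ball is then $f_*(0)=0$. With $K=\F_\sigma+1$, define
\[
\K_h=\{y\in\A_h:E_h(y)\le K\},\qquad
\Rc_h(y)=\max_{a\in Z,\,|a|\le1}E_h\bigl(\Phi_{a,\Pi v[y]}\circ y\bigr)+K|Pv[y]|^2 .
\]
For small $h$, the bounds in Lemma \ref{lem:comp} show that $\nabla\Phi_{a,\Pi v[y]}=\Id+O(h)$ near $y(\overline\Omega)$ for all $y\in\K_h$. So $\Rc_h$ is finite on $\K_h$. As in Section \ref{sec:bif}, $\K_h$ is weakly sequentially compact and $\Rc_h$ is sequentially weakly lower semicontinuous on it.

\step{Step 2} We show that $\Rc_h$ has a minimiser $y^h$ in $\K_h$, with $\limsup\Rc_h(y^h)\le\F_\sigma$. Let $v\in\mathrm C_c^\infty((0,L),\R^2)$ and $\theta\in\mathrm C_c^\infty(0,L)$. Put $s=(m(v)-\ell)/L$ and $u(x_1)=\int_0^{x_1}(s-\frac12|v'|^2)$, so that $u(L)=-\ell$. The map $\tilde y^h$ with components
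\begin{align*}
\tilde y^h_1&=x_1+h^2(u-x_\perp\cdot v'),\\
\tilde y^h_\perp&=h(x_\perp+v)+h^3\bigl[\beta(v'',x_\perp)-\nu s\theta x_\perp-\tfrac12(x_\perp\cdot v')v'\bigr]
\end{align*}
belongs to $\A_h$ for small $h$. Its scaled strain $S_h$ converges uniformly to $S_v+\nu s(1-\theta)\diag(0,1,1)$.

Now let $v$ tend to a point $v_*\in\M_\sigma$ in $\W^{2,2}$, and let $\theta\to1$ in $\Le^2$. A diagonal argument gives $\tilde y^h\in\K_h$ with $v[\tilde y^h]\to v_*$ and $E_h(\tilde y^h)\to\F_\sigma$. By Lemma \ref{lem:comp}(b) and the equality case of \eqref{eq:relax}, the only limit pair of this family is $(v_*,S_{v_*})$. Since $Pv_*=0$, Lemma \ref{lem:exp} gives $\Rc_h(\tilde y^h)\to\F_\sigma+\max_{|a|\le1}f_*=\F_\sigma$.

\step{Step 3} We identify the limits of the minimisers. Let $(v,S)$ be a limit pair of $y^h$. Since $E_h\ge0$, Step 2 gives $|Pv|\le1$. Take $a=-Pv$ and $k=\Pi v$. Lemma \ref{lem:comp}(b), Lemma \ref{lem:exp} and \eqref{eq:relax} yield
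\[
\F_\sigma\ge\frac12\int_\Omega\LL(S+e_a)\cdot(S+e_a)\dx+K|Pv|^2\ge\F(v-Pv)+K|Pv|^2 .
\]
By \eqref{eq:square} and Lemma \ref{lem:proj}, it follows that $Pv=0$ and $v\in\M_\sigma$. Then $a=0$, and equality in \eqref{eq:relax} gives $S=S_v$. As $E_h\le\Rc_h$, we also get $E_h(y^h)\to\F_\sigma$.

Set $k_h=\Pi v[y^h]$. By Lemma \ref{lem:exp}, the functions $a\mapsto E_h(\Phi_{a,k_h}\circ y^h)$ converge in $\mathrm C^2$ to $\F_\sigma+f_*$. This limit does not depend on the subsequence. For all small $h$, these functions are therefore strictly concave on the unit ball, and their maximisers $a_h$ tend to $0$. Put
\[
\Phi=\Phi_{a_h,k_h},\qquad\hat y^h=\Phi\circ y^h\in\A_h .
\]
Then $E_h(\hat y^h)\to\F_\sigma$, and $v[\hat y^h]-v[y^h]\to0$ uniformly. By Lemma \ref{lem:comp}(a), the distance from $v[\hat y^h]$ to $\M_\sigma$ tends to $0$ in $\W^{1,2}$. If $\sigma>\sigma_1$, then $Z\ne\{0\}$, and moving $a$ away from $a_h$ lowers the energy. So $\hat y^h$ is not a local minimiser in that case.

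\step{Step 4} We prove that $\hat y^h$ is an equilibrium. For a $\mathrm C^1$ field $\chi$ vanishing on the deformed end faces, set
\[
\Lambda(\chi)=\frac{\mathrm d}{\mathrm ds}\Big|_{s=0}E_h(\hat y^h+s\chi\circ y^h),\qquad
\psi_\chi=\bigl((\nabla\Phi)^{-1}\chi\bigr)\circ y^h .
\]
Since $E_h(y^h)<K$, the variation $y^h+s\psi_\chi$ stays in $\K_h$ for small $|s|$, by \eqref{eq:mult}. It changes $k_h$ into $k_h+s\Pi v[\psi_\chi]$. Lemma \ref{lem:danskin} gives
\begin{equation}\label{eq:EL2}
\Lambda(\chi)+\mu_1\cdot\Pi v[\psi_\chi]+\mu_2\cdot Pv[\psi_\chi]=0 .
\end{equation}
Here $\mu_2=2KPv[y^h]\in Z$, and $\mu_1\in N$ is defined by $\mu_1\cdot n=\Lambda(\partial_k\Phi[n])$ for $n\in N$. We show that both multipliers vanish.

First take $\chi=\partial_k\Phi[\mu_1]$. Its axial component is $O(h^2|\mu_1|)$ and its transverse component is $O(h^3|\mu_1|)$. As $(\nabla\Phi)^{-1}=\Id+O(h)$, we get $v[\psi_\chi]=O(h^2|\mu_1|)$. Since $\Lambda(\chi)=|\mu_1|^2$, equation \eqref{eq:EL2} gives
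\[
|\mu_1|\le Ch^2(|\mu_1|+|\mu_2|).
\]
Next take $\chi=\partial_a\Phi[\mu_2]$. Now $\Lambda(\chi)=0$, because $a_h$ is an interior maximiser. Also $\chi(t,h\eta)=(0,h\mu_2(t))+O(h^2|\mu_2|)$, so $\|v[\psi_\chi]-\mu_2\|_2=o(1)|\mu_2|$ by Lemma \ref{lem:comp}(a). Thus \eqref{eq:EL2} gives
\[
|\mu_2|\le C|\mu_1|+o(1)|\mu_2| .
\]
For small $h$, these two inequalities force $\mu_1=\mu_2=0$, and so $\Lambda=0$. Taking $\chi=\tilde\chi\circ\Phi$ gives the equation of Definition \ref{def:eq} with the test field $\tilde\chi$.

If $\M_\sigma=\{\pm v_*\}$ with $v_*\neq0$, we add the condition $\int_0^Lv[y]\cdot v_*\ge0$ to $\K_h$. Then $v[y^h]\to v_*$, and the condition holds strictly for small $h$. The same applies to $-v_*$. This proves (1).

\step{Step 5} To prove (2), let $(v,S)$ be a limit pair of the equilibria $y^h$, with $S_{11}=s-x_\perp\cdot v''$. For $u\in\mathrm C_c^\infty(0,L)$, test the equation with $\chi(y)=(u(y_1),-\nu u'(y_1)y_\perp)$. Since $\nabla\chi(y^h)=u'(y_1^h)\Delta+O(h)$, Lemma \ref{lem:comp} gives $\int_0^Lsu'=0$. Hence $s$ is the constant $(m(v)-\ell)/L$.

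Next apply Lemma \ref{lem:exp} with $N=\{0\}$ and $Z=\R a$, for any test function $a$. The left-hand side of \eqref{eq:exp} is stationary at $0$, and so is its limit. This says that $\int_0^L(Jv''-sv)\cdot a''=0$. Thus $v$ is a critical point of $\F$. \qed

\subsection{Clamps that admit a homogeneous state}

We finish by verifying all the hypotheses of Theorem \ref{thm:bif} in a problem where a clamped and a free boundary meet. By isotropy and the implicit function theorem, there is a smooth curve $F_\lambda=\diag(1-\lambda,\mu(\lambda),\mu(\lambda))$ with $F_0=\Id$ and
\[
DW(F_\lambda)=t(\lambda)\,e_1\otimes e_1,\qquad t(\lambda)=-Y\lambda+O(\lambda^2).
\]
If we prescribe $y=F_\lambda x$ on the two ends of $\Omega_h$, then $y_\lambda=F_\lambda x$ is a smooth branch without loads. In this case we obtain exact bifurcation points at fixed thickness.

\begin{corollary}
For every $n\ge1$ there are $C_n,h_n>0$ such that the following holds for $h<h_n$. Counted with multiplicity, there are at least $n$ values $\lambda\in(0,C_nh^2)$ at which $B_\lambda$ has a non-trivial kernel. The conclusion of Theorem \ref{thm:bif} holds at every such value.
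\end{corollary}

\begin{proof}
Cover $\Omega_h$ by translates of $h((0,1)\times\omega)$, with at most two overlapping at any point. By Proposition \ref{prop:small}, $y_\lambda$ satisfies the G\aa rding inequality for all $\lambda$ in an interval around $0$ that does not depend on $h$. On this interval, the eigenvalues of $B_\lambda$ relative to $\Le^2$ are discrete and depend continuously on $\lambda$. Linearising \eqref{eq:rig} about the identity gives Korn's inequality $\|\nabla\phi\|_2\le Ch^{-1}\|\sym\nabla\phi\|_2$ on $H$. Hence $B_0(\phi)\ge ch^2\|\nabla\phi\|_2^2$.

Let $a$ range over a fixed $n$-dimensional subspace of $\mathrm C_c^\infty((0,L),\R^2)$, and define $\phi_a=(-\mu(\lambda)x_\perp\cdot a',(1-\lambda)a)$ on $\Omega_h$. Then $\nabla\phi_a=A_aF_\lambda+O(h|a|)$. Frame indifference gives $D^2W(F)[AF,X]=A\,DW(F)\cdot X$ for skew $A$. Therefore
\[
h^{-2}B_\lambda(\phi_a)=(1-\lambda)t(\lambda)\int_0^L|a'|^2+O(\lambda h+h^2)|a|^2 .
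\]
This is negative definite for $\lambda=C_nh^2$, if $C_n$ is large and $h$ is small. So each of the first $n$ eigenvalues vanishes somewhere in $(0,C_nh^2)$.

If $\lambda$ lies in this interval and $0\ne\phi\in\ker B_\lambda$, Taylor's formula gives
\[
\lambda\,(\partial_\lambda B_\lambda)(\phi)\le-B_0(\phi)+C\lambda^2\|\nabla\phi\|_2^2\le(-ch^2+CC_n^2h^4)\|\nabla\phi\|_2^2<0
\]
for small $h$. Thus $(III)$ holds at $\lambda$.
\end{proof}

\section{Appendix: Proof of the technical lemma}\label{sec:app}

\begin{proof}[Proof of Lemma \ref{lem:tech}]
Choose $\eps_Z\le1$ such that $\|b\|_\infty\le r$ and $\|\nabla b\|_\infty\le1/2$ for all $b\in Z$ with $|b|\le\eps_Z$. For such $b$, and for $j=(\xi,X)$ with $|\xi|\le r$ and $\Id+X\in\Mp$, put
\begin{align*}
F&=\nabla\bigl(y_\lambda\circ(\id+b)\bigr)(x+\xi)\,(\Id+X),\\
G(\lambda,b,x,j)&=W(F)-W(\nabla y_\lambda(x))-DW(\nabla y_\lambda(x))\cdot(F-\nabla y_\lambda(x)),\\
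U(j)&=|j|^2+\mathbf 1_{\{|X|>1/2\}}W(\Id+X).
\end{align*}
Write $j_\phi=(\phi,\nabla\phi)$. By \eqref{eq:branch},
\[
E_\eps(\lambda,a,\phi)=\eps^{-2}\int_\Omega G(\lambda,\eps a,x,\eps j_\phi)\dx,\qquad
\U_\eps(\phi)=\eps^{-2}\int_\Omega U(\eps j_\phi)\dx .
\]
Let $T_\lambda(x)$ be the linear map for which $T_\lambda j_\phi=\nabla((\nabla y_\lambda)\phi)$. The linear part of $F-\nabla y_\lambda(x)$ at $(b,j)=0$ is $T_\lambda(j+j_b)$. Hence the second-order Taylor polynomial of $G$ in $(b,j)$ is
\[
G_2=\tfrac12D^2W(\nabla y_\lambda)\bigl[T_\lambda(j+j_b),T_\lambda(j+j_b)\bigr],
\]
and its contribution to $E_\eps$ is $\frac12Q_\lambda(\phi+a)$. We claim that
\begin{align}
|\partial_\lambda G|+|\partial_\lambda^2G|+|\partial_b(G-G_2)|&\le C(|b|^2+U),\label{eq:A1}\\
|\partial_\lambda\partial_bG|+|\partial_b^2(G-G_2)|&\le C(|b|+U^{1/2}+U),\label{eq:A2}\\
G(0,0,x,j)&\ge C^{-1}U-C|j|^2 .\label{eq:A3}
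\end{align}

\emph{Case 1: $|X|\le1/2$.} Here $U=|j|^2$, and $G$ is smooth on a compact set that is convex in $(b,j)$. For each $(\lambda,x)$, the function $G$ vanishes at $(b,j)=0$ together with its first derivatives in $(b,j)$. For $G-G_2$ the second derivatives vanish as well. The three estimates follow from Taylor's formula.

\emph{Case 2: $|X|>1/2$.} Here $1+|j|^2+W(\Id+X)\le CU$. We have $F=B(\Id+X)$, where $B$ stays in a compact subset of $\Mp$ and has bounded derivatives in $(\lambda,b)$. By \eqref{eq:mult}, the derivatives of $G$ in $(\lambda,b)$ of order at most two are bounded by $CU$. The same is true of $G_2$, and this gives \eqref{eq:A1} and \eqref{eq:A2}. Applying \eqref{eq:mult} to $B^{-1}$ gives $W(F)\ge cW(\Id+X)-1$, and \eqref{eq:A3} follows.

These bounds and dominated convergence show that $E_\eps$ is $\mathrm C^2$ in $(\lambda,a)$. Now take $b=\eps a$ and $j=\eps j_\phi$, and integrate over $\Omega$. We have $\partial_a=\eps\partial_b$, $\int U=\eps^2\U$ and $\int U^{1/2}\le C\eps\,\U^{1/2}$. Part (a) follows from \eqref{eq:A3} and from the bound on $\partial_\lambda G$ with $b=0$. Part (b) follows by integrating the bound on $\partial_b(G-G_2)$ along the segment from $0$ to $\eps a$. Part (c) follows from \eqref{eq:A2} and the bound on $\partial_\lambda^2G$.
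\end{proof}

\end{document}
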